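\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ei}{E_{\rm int}}
\newcommand{\Ee}{E_{\rm ext}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Unstable tori without small divisors]
{Unstable quasi periodic solutions of coupled NLS equations
without small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coupled Schr\"odinger equations, invariant tori, relative
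equilibria, linear instability.}

\begin{document}

\begin{abstract}
Gr\'ebert and Vila\c{c}a da Rocha used KAM theory to construct small,
linearly unstable, two dimensional tori for a system of Schr\"odinger
equations on the circle. We derive their theorem from the ordinary implicit
function theorem, using that these tori consist of equilibria in a moving
frame. The tori are obtained for every value of the amplitude parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns small solutions of the Schr\"odinger system
\begin{equation}\label{NLS}
\begin{dcases}
i\partial_tu+\partial_{xx}u=|v|^2u+\partial_{\bar u}g,\\
i\partial_tv+\partial_{xx}v=|u|^2v+\partial_{\bar v}g,
\end{dcases}
\qquad t\in\R,\quad x\in\T=\R/2\pi\Z .
\end{equation}
Here $g$ is a real valued function of $\psi=(u,v)\in\C^2$, given near the
origin by a convergent power series in $(u,\bar u,v,\bar v)$ with no term of
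degree less than $5$. We assume that
\begin{equation}\label{gauge}
g(e^{i\alpha}\psi)=g(\psi)\qquad\text{for all }\alpha\in\R .
\end{equation}
This covers all the functions $g=f(|u|^2,|v|^2,u\bar v,v\bar u)$ allowed in
\cite{GV}. With
\[
G=|u|^2|v|^2+g,\qquad N=(\partial_{\bar u}G,\partial_{\bar v}G),
\]
the system takes the form $i\partial_t\psi+\partial_{xx}\psi=N(\psi)$, and
its Hamiltonian is $\int_\T(|\psi_x|^2+G(\psi))\,dx$.

Put the action $\nu\rho_1$ on the Fourier mode $p$ of $u$, the action
$\nu\rho_2$ on the mode $q$ of $v$, and nothing on the other modes. This
defines a two dimensional torus, invariant under the linear flow. The main
result of Gr\'ebert and Vila\c{c}a da Rocha \cite[Theorem~1.1]{GV} is that,
when $p\neq q$, it survives as a linearly unstable torus of \eqref{NLS}, for
$\rho$ in a subset of $\Dc:=[1,2]^2$ whose measure tends to $1$ as
$\nu\to0$. We give a short proof of this result, in a slightly stronger
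form. We write $\ell^2_s$ for the space of sequences such that
$\sum_j(1+j^2)^s|u_j|^2<\infty$.

\begin{theorem}\label{main}
Let $p\neq q$ be integers. There is $\nu_0>0$ such that, for every
$0<\nu<\nu_0$ and every $\rho\in\Dc$, the system \eqref{NLS} has a solution
$\psi=(u,v)$,
\[
u(t,x)=\sum_{j\in\Z}u_j(t\omega)e^{ijx},\qquad
v(t,x)=\sum_{j\in\Z}v_j(t\omega)e^{ijx},
\]
with the following properties, for any $s>1/2$ and uniformly in $\rho$.
\begin{enumerate}[\rm(i)]
\item The maps $U=(u_j)_j$ and $V=(v_j)_j$ are analytic from $\T^2$ to
$\ell^2_s$. On $\T^2$ one has $|u_p|=\sqrt{\nu\rho_1}$,
$|v_q|=\sqrt{\nu\rho_2}$ and, uniformly,
\[
\sum_{j\neq p}(1+j^2)^s|u_j|^2+\sum_{j\neq q}(1+j^2)^s|v_j|^2=\Oc(\nu^3).
\]
\item The frequency vector $\omega\in\R^2$ has the expansion
\[
\omega=(p^2,q^2)+\nu(\rho_2,\rho_1)+\Oc(\nu^2).
\]
It is nonresonant, and even Diophantine, for $\rho$ in a set
$\Cc_\nu\subset\Dc$ of full measure.
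\item The solution is linearly unstable: the linearized equation
\begin{equation}\label{lin}
i\partial_t\chi+\partial_{xx}\chi=dN(\psi)\chi
\end{equation}
has two solutions $\chi_\pm$ such that $\|\chi_\pm(t)\|_{H^s}$ stays between
two positive multiples of $e^{\nu\gamma_\pm t}$ for all $t\in\R$, where
$\gamma_\pm\to\pm\sqrt{\rho_1\rho_2}$ as $\nu\to0$.
\end{enumerate}
\end{theorem}

The frequency is printed in \cite[Theorem~1.1]{GV} as
$\omega=(p^2,q^2)+\Oc(\nu^{3/2})$. The absence of the term
$\nu(\rho_2,\rho_1)$ seems to be a misprint, since this term appears in
\cite[Theorem~4.1]{GV}. In any case the printed statement also follows from
Theorem~\ref{main}, by a change of basis of $\T^2$ (see
Appendix~\ref{app}).

\medskip

To our knowledge, the only earlier proof for a general $g$ is the one in
\cite{GV}. It combines a Birkhoff normal form, a verification of Melnikov
conditions and an infinite dimensional KAM theorem, for whose proof the
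reader is referred to the methods of \cite{KP,EGK}. KAM theory is also the
tool in the later constructions of unstable tori in \cite{Ng,Be}.

When $g=0$ the torus consists of explicit plane waves. The instability of
coupled plane waves is classical and is read off a dispersion relation, see
for instance \cite{FMMW}. Coupled plane waves are treated as relative
equilibria in \cite{DR}. For a general $g$ the plane waves are not
solutions: with $g=|u|^4(u\bar v+\bar uv)$, the mode $p$ of $u$ forces the
mode $p$ of $v$. The torus then has to be constructed.

The work closest to ours in method is that of Gallay and
H\u{a}r\u{a}gu\c{s} \cite{GH} on the scalar cubic equation. They parametrize
small waves $e^{i(px-\omega t)}\Phi(x-ct)$ by two Fourier coefficients and
study them as equilibria, and we use the same ansatz. Persistence of
solutions with few frequencies, with no amplitude excluded, was also obtained
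for scalar quasilinear equations by You and Yuan \cite{YY}.

\medskip

Our proof rests on a count: the torus has two angles, and \eqref{NLS} has two
symmetries, the phase rotation and the translation. When $p\ne q$ the
symmetries can produce the whole motion on the torus. We therefore look for
an equilibrium in a moving frame (Section~\ref{frame}), and no small divisor
appears. The equilibrium is found by a Lyapunov--Schmidt argument, and its
instability is read off a finite matrix (Section~\ref{cases}).

Two known devices keep this short. We first allow complex frequencies, and
then deduce from the conservation laws that they are real. This is a form of
the unfolding parameter method of \cite{MFGDV}. We also obtain an invariant
subspace as a graph solving a Riccati equation, as in Stewart \cite{St}. The
argument is specific to two frequencies, and it does not give the KAM normal
form around the torus which \cite{GV} uses as an intermediate step.

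\medskip

Finally, it is observed in \cite{GV} that the instability is carried by the
mode $q$ of $u$ and the mode $p$ of $v$, through the coupling which causes
the beating effect of \cite{GPT}. Here the computation on these two modes
(Lemma~\ref{effective}) serves twice. The matrix it produces is hyperbolic,
which gives the instability. Being hyperbolic it is invertible, which gives
the existence of the torus.

\section{Two abstract lemmas}

\subsection{Setting}
Let $k=q-p\neq0$.

\smallskip
\noindent{\bf The space.}
Let $X$ be the space of functions $h:\T\to\C^2$,
$h(y)=\sum_n\hat h_ne^{iny}$, such that
\[
\|h\|=\sum_{n\in\Z}e^{|n|}|\hat h_n|<\infty .
\]
Its elements are analytic. For scalar functions the same norm is
submultiplicative and invariant under complex conjugation. We regard $X$ as
a \emph{real} Banach space: linear maps and differentials are $\R$-linear,
and eigenvalues are those of the complexified map. We also set
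$\langle f,h\rangle=\frac1{2\pi}\int_\T f\cdot\bar h\,dy\in\C$.

\smallskip
\noindent{\bf Fourier multipliers.}
Let $P$ be the projection on the modes $n\in\{0,1\}$, let $Q=I-P$, and let
$E=PX$, a space of real dimension $8$. For $\xi\in\C^2$ we define three
multipliers by their symbols:
\[
D:\ k^2n(n-1),\qquad
L_\xi:\ (1-n)\xi_1+n\xi_2,\qquad
R:\ \frac1{k^2n(n-1)},
\]
where the symbol of $R$ is taken to be $0$ for $n\in\{0,1\}$. Thus $E$ is
the kernel of $D$, and $DR=Q$. The operator $R$ is bounded on $X$. So are
$PL_\xi$ and $RL_\xi$, with norms at most $|\xi_1|+|\xi_2|$.

\subsection{Statements and proofs}
The first lemma is the usual implicit function theorem with a parameter in a
compact set. The local solutions glue together by local uniqueness.

\begin{lemma}\label{IFT}
Let $Y$ be a real Banach space, and let $z^*(\rho)\in Y$ be smooth for $\rho$
near $\Dc$. Let $F(\nu,\rho,z)\in X$ be smooth near the points
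$(0,\rho,z^*(\rho))$. Suppose that at these points $F$ vanishes and
$\partial_zF:Y\to X$ is an isomorphism. Then $F=0$ has a smooth solution
$z(\nu,\rho)$, defined near $\{0\}\times\Dc$, with $z(0,\rho)=z^*(\rho)$. In
particular $z(\nu,\cdot)=z^*+\Oc(\nu)$ in $C^1(\Dc)$.
\end{lemma}

The second lemma continues $E$ to an invariant subspace of a perturbed
linear equation.

\begin{lemma}\label{graph}
Let $B:X\to C^\infty(\T,\C^2)$ be linear, and suppose that $PB$ and $RB$ are
bounded on $X$ with norms at most $C$. For small $\nu>0$ there are linear
maps $T:E\to QX$ and $M:E\to E$, with
\[
T=\Oc(\nu),\qquad M=-iPB|_E+\Oc(\nu),
\]
such that for every $h^0\in E$ the function $h(t)=(I+T)e^{\nu tM}h^0$ solves
\begin{equation}\label{linh}
i\partial_th=(D+\nu B)h .
\end{equation}
The constants and the threshold on $\nu$ depend only on $C$.
\end{lemma}

\begin{proof}
Put $M=-iPB(I+T)$ and consider the equation
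\[
T=\nu\big(iRTM-RB(I+T)\big).
\]
Its right side is $\nu$ times a polynomial of degree two in $T$ with bounded
coefficients. For small $\nu$ it is therefore a contraction of the closed
unit ball of $\mathcal L(E,QX)$, and the fixed point is $\Oc(\nu)$. Applying
$D$ gives $DT+\nu QB(I+T)=i\nu TM$. We add the identity
$\nu PB(I+T)=i\nu M$ and use $D|_E=0$ to get
\[
(D+\nu B)(I+T)=i\nu(I+T)M\quad\text{on }E,
\]
which is the claim.
\end{proof}

\section{The moving frame}\label{frame}

\subsection{The equation for the profile}
By \eqref{gauge} we have $N(e^{i\alpha}\psi)=e^{i\alpha}N(\psi)$. In
particular $N$ is odd, so $N=\sum_{m\ge1}N^{(2m+1)}$ with $N^{(2m+1)}$
homogeneous of degree $2m+1$. Set
\[
N_\nu=\sum_{m\geq1}\nu^{m-1}N^{(2m+1)} .
\]
Then $N_0(u,v)=(|v|^2u,|u|^2v)$, and
$N(\sqrt\nu\,\phi)=\nu^{3/2}N_\nu(\phi)$ for $\nu>0$. The coefficients of
$N$ grow at most geometrically and the norm is submultiplicative. Hence
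$(\nu,\phi)\mapsto N_\nu(\phi)\in X$ is real analytic for $\|\phi\|<4$ and
$|\nu|$ small.

For $\nu>0$ and $\xi\in\R^2$, let $\omega=(p^2,q^2)+\nu\xi$ and write
\begin{equation}\label{ansatz}
\psi(t,x)=\sqrt\nu\,e^{i(px-\omega_1t)}\phi(t,y),\qquad
y=kx-(\omega_2-\omega_1)t .
\end{equation}
The mode $n$ of $\phi$ enters $\psi$ with the wave number $p+nk$ and the
frequency $(1-n)\omega_1+n\omega_2$. Since
\[
(p+nk)^2-(1-n)p^2-nq^2=k^2n(n-1),
\]
the function $\psi$ solves \eqref{NLS} if and only if
\begin{equation}\label{profile}
i\partial_t\phi=D\phi+\nu\big(N_\nu(\phi)-L_\xi\phi\big).
\end{equation}
In the same way, $\chi=e^{i(px-\omega_1t)}h(t,y)$ solves \eqref{lin} if and
only if $h$ solves \eqref{linh} with
\begin{equation}\label{B}
B=dN_\nu(\phi)-L_\xi .
\end{equation}

\subsection{The effective linear system}
Our starting point is the plane wave
\[
\phi^*=(\sqrt{\rho_1},\sqrt{\rho_2}\,e^{iy})\in E,\qquad
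\xi^*=(\rho_2,\rho_1),
\]
which satisfies $\|\phi^*\|<3$ and $N_0(\phi^*)=L_{\xi^*}\phi^*$. We put
\[
B^*=dN_0(\phi^*)-L_{\xi^*},\qquad M^*=-iPB^*|_E .
\]
On $E$ we use the coordinates $(a,b,c,d)\in\C^4$ defined by
\[
h=(h_1,h_2)=(a+ce^{iy},\ d+be^{iy}).
\]
Then $E=\Ei\oplus\Ee$, where $\Ei=\{c=d=0\}$ carries the two excited modes,
and $\Ee=\{a=b=0\}$ carries the mode $q$ of $u$ and the mode $p$ of $v$.

\begin{lemma}\label{effective}
The map $M^*$ preserves $\Ee$, and its four eigenvalues there are
$\pm\sqrt{\rho_1\rho_2}\pm i(\rho_2-\rho_1)$. In particular it is invertible
on $\Ee$.
\end{lemma}

\begin{proof}
Let $r=\sqrt{\rho_1\rho_2}$ and $\delta=\rho_2-\rho_1$. We have
\[
dN_0(\phi^*)h=\big(\rho_2h_1+2r\Re(e^{-iy}h_2),\
\rho_1h_2+2re^{iy}\Re h_1\big),
\]
and $L_{\xi^*}$ multiplies the mode $0$ by $\rho_2$ and the mode $1$ by
$\rho_1$. For $h=(ce^{iy},d)$ this gives
\[
PB^*h=\big((\delta c+r\bar d)e^{iy},\ -\delta d+r\bar c\big).
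\]
So $M^*$ preserves $\Ee$ and sends $(c,\bar d)$ to
$(-i\delta c-ir\bar d,\ irc-i\delta\bar d)$. It therefore multiplies the
coordinates $z_\pm=c\mp i\bar d$ by $\pm r-i\delta$.
\end{proof}

\section{The two families of tori}\label{cases}

\subsection{First case: the unstable tori}
Here $p\neq q$. Theorem~\ref{main} will follow from Lemma~\ref{graph} and
from the next statement.

\begin{proposition}\label{equilibrium}
For small $\nu>0$ and all $\rho\in\Dc$ there are $\xi\in\R^2$ and
$w\in W:=\Ee\oplus QX$ such that $\phi=\phi^*+w$ satisfies
\begin{equation}\label{stat}
D\phi+\nu\big(N_\nu(\phi)-L_\xi\phi\big)=0 .
\end{equation}
Moreover $\xi=\xi^*+\Oc(\nu)$ and $w=\Oc(\nu)$ in $C^1(\Dc)$.
\end{proposition}

We prove it in two steps.

\subsubsection{Solution with complex frequencies}
For $(\xi,w)\in\C^2\times W$ and $\phi=\phi^*+w$, let
\[
F(\nu,\rho,\xi,w)=Qw+(P+\nu R)\big(N_\nu(\phi)-L_\xi\phi\big).
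\]
The left side of \eqref{stat} equals $(D+\nu P)F$, so it is enough to solve
$F=0$. By the bounds on $PL_\xi$ and $RL_\xi$, the map $F$ is smooth with
values in $X$ for small $\nu$ and $w$. It vanishes at $(0,\rho,\xi^*,0)$,
where its differential in $(\xi,w)$ is
\[
(\xi',w')\longmapsto Qw'+PB^*w'-L_{\xi'}\phi^* .
\]
Note that
$L_{\xi'}\phi^*=(\xi_1'\sqrt{\rho_1},\,\xi_2'\sqrt{\rho_2}\,e^{iy})$, so that
$\xi'\mapsto L_{\xi'}\phi^*$ is a bijection from $\C^2$ to $\Ei$. The
differential takes a given value $f\in X$ if and only if
\[
Qw'=Qf\quad\text{and}\quad iM^*Pw'-L_{\xi'}\phi^*=Pf-PB^*Qf .
\]
By Lemma~\ref{effective}, $iM^*$ is a bijection of $\Ee$. The last equation
thus has exactly one solution $(\xi',Pw')\in\C^2\times\Ee$, and the
differential is an isomorphism. Lemma~\ref{IFT} now gives all of
Proposition~\ref{equilibrium}, except that $\xi$ is so far in $\C^2$.

\subsubsection{The frequencies are real}
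Let $\eta=\Im\xi\in\R^2$. By \eqref{gauge} and translation invariance, the
integral
\[
\int_\T G\Big(\sqrt\nu\,e^{i\tau\eta_1}
\phi\big(y+\tau(\eta_2-\eta_1)\big)\Big)\,dy
\]
does not depend on $\tau\in\R$. As $G$ is real,
$dG(\psi)h=2\Re(N(\psi)\cdot\bar h)$. Differentiating at $\tau=0$ we find
$\Re\langle N_\nu(\phi),iL_\eta\phi\rangle=0$, which means that
$\langle N_\nu(\phi),L_\eta\phi\rangle$ is real. The number
$\langle D\phi,L_\eta\phi\rangle$ is also real, because both symbols are.
Pairing \eqref{stat} with $L_\eta\phi$ and taking imaginary parts, we get
\[
0=\Im\langle L_\xi\phi,L_\eta\phi\rangle
=\sum_{n\in\Z}\big((1-n)\eta_1+n\eta_2\big)^2|\hat\phi_n|^2
\geq\rho_1\eta_1^2+\rho_2\eta_2^2 .
\]
Hence $\eta=0$, and Proposition~\ref{equilibrium} is proved.\qed

\subsubsection{Proof of Theorem~\ref{main}}
Take $\xi$ and $\phi$ from Proposition~\ref{equilibrium}. Then $\phi$ is an
equilibrium of \eqref{profile}, so \eqref{ansatz} is a solution of
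\eqref{NLS}. It has the announced form, with
\[
(u_j,v_j)(\theta)=\sqrt\nu\,\hat\phi_n\,e^{-i((1-n)\theta_1+n\theta_2)}
\qquad\text{if } j=p+nk,\ n\in\Z,
\]
and $u_j=v_j=0$ for the other $j$.

(i) For $j=p+nk$ we have $(1+j^2)^{s/2}\le C_se^{|n|/2}$. On the complex
strip $|\Im\theta_1|,|\Im\theta_2|<1/4$, the exponential above has modulus
at most $e^{1/4+|n|/2}$. Since $\phi\in X$, the series defining $U$ and $V$
converge normally in $\ell^2_s$ on this strip, so $U$ and $V$ are analytic.
Since $w\in W$, the coefficients $u_p$ and $v_q$ come from $\phi^*$ alone,
and all the others come from $w$ alone. For real $\theta$ this gives the
values of $|u_p|$ and $|v_q|$, and bounds the sum in (i) by
$C_s^2\nu\|w\|^2=\Oc(\nu^3)$.

(ii) We have $\omega=(p^2,q^2)+\nu\xi$, hence
\begin{equation}\label{omega}
\omega=(p^2,q^2)+\nu(\rho_2,\rho_1)+\Oc(\nu^2)\quad\text{in }C^1(\Dc).
\end{equation}
For small $\nu$ the map $\rho\mapsto\omega$ is thus a local diffeomorphism,
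and the preimage of a null set is a null set. Almost every vector of $\R^2$
is Diophantine, so $\omega$ is Diophantine for almost every $\rho\in\Dc$.

(iii) The operator $B$ in \eqref{B} does not depend on time. The operators
$PB$ and $RB$ are bounded uniformly in $(\nu,\rho)$, and
$PB=PB^*+\Oc(\nu)$. So Lemma~\ref{graph} applies, and $M=M^*+\Oc(\nu)$. The
eigenvalues of a matrix are uniformly continuous on bounded sets of
matrices. By Lemma~\ref{effective}, $M$ therefore has eigenvalues with real
parts $\gamma_\pm=\pm\sqrt{\rho_1\rho_2}+o(1)$, uniformly in $\rho$.

To each of them corresponds an invariant real line or plane in $E$, on which
$e^{tM}$ is conjugate to $e^{\gamma_\pm t}$ times a group of isometries.
Choose $h^0_\pm\neq0$ in this line or plane, and set
\[
h_\pm(t)=(I+T)e^{\nu tM}h^0_\pm,\qquad
\chi_\pm(t,x)=e^{i(px-\omega_1t)}h_\pm(t,y).
\]
Then $\chi_\pm$ solves \eqref{lin}. Its $H^s$ norm is bounded above by a
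multiple of $\|h_\pm(t)\|\le2\|e^{\nu tM}h^0_\pm\|$, and below by a positive
multiple of $\|Ph_\pm(t)\|=\|e^{\nu tM}h^0_\pm\|$. It is thus comparable to
$e^{\nu\gamma_\pm t}$.\qed

\subsection{Second case: the stable tori}
The companion result in \cite[Section~4.2]{GV} concerns $p=q$ and
$g=f(|u|^2,|v|^2)$. It plays no role in Theorem~\ref{main}. We record that
it reduces to the classical computation for plane waves.

In this case $G=\Gamma(|u|^2,|v|^2)$, with
$\Gamma(J)=J_1J_2+\Oc(|J|^3)$ analytic. The formulas
\[
\psi_m=\sqrt{\nu\rho_m}\,e^{i(px-\omega_mt)}\quad(m=1,2),\qquad
\omega=(p^2,p^2)+\nabla\Gamma(\nu\rho),
\]
define an exact solution. Since \eqref{omega} still holds, $\omega$ is
nonresonant for almost every $\rho$. The substitution
$\chi_m=e^{i(px-\omega_mt)}h_m(t,x-2pt)$ turns \eqref{lin} into
\[
i\partial_th+\partial_{xx}h=2S\Re h,\qquad
S_{ml}=\nu\sqrt{\rho_m\rho_l}\,(\partial_m\partial_l\Gamma)(\nu\rho).
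\]
The matrix $S$ is real, symmetric and $\Oc(\nu)$. The Fourier coefficients
$\alpha_n$ of $\Re h$ and $\beta_n$ of $\Im h$ obey
$\dot\alpha_n=n^2\beta_n$ and $\dot\beta_n=-(n^2+2S)\alpha_n$. For $n\neq0$
the quantity
\[
|\alpha_n|^2+|\beta_n|^2+2n^{-2}S\alpha_n\cdot\bar\alpha_n
\]
is conserved, and for small $\nu$ it is within a factor $2$ of
$|\alpha_n|^2+|\beta_n|^2$. So the external modes stay bounded in $H^s$. The
variation $\alpha_0$ of the amplitudes is constant, and only the component
$\beta_0$, which is tangent to the torus, can drift. This is linear
stability in the sense of \cite{GV}.

\appendix
\section{Normalization of the frequency vector}\label{app}

Let $p\ne q$ and $\rho\in\Cc_\nu$. We show that the solution of
Theorem~\ref{main} can also be written with a frequency vector equal to
$(p^2,q^2)+\Oc(\nu^{3/2})$, as printed in \cite{GV}. For $A\in GL_2(\Z)$,
replace $(U,V,\omega)$ by $(U\circ A^{-1},V\circ A^{-1},A\omega)$. This
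leaves the solution unchanged, and preserves (i), (iii) and nonresonance. It
remains to choose $A$.

Write $(p^2,q^2)=me$ with $m\in\Z$ and $e\in\Z^2$ primitive, and complete
$e$ to a basis $(e,e')$ of $\Z^2$. As $\omega_1/\omega_2$ is irrational,
Euclid's algorithm applied to $\omega$ never stops and its remainders tend
to zero. So the $GL_2(\Z)$-orbit of $\omega$ contains a vector
$(\eps_1,\eps_2)$ with $0<|\eps_2|<\nu^{3/2}$. After adding an integer
multiple of $\eps_2$ to $\eps_1$, we may assume that
$|\eps_1-m|<\nu^{3/2}$. The matrix with columns $e,e'$ sends this vector to
$\eps_1e+\eps_2e'=(p^2,q^2)+\Oc(\nu^{3/2})$, as required.

\end{document}
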